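\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rot}{\mathrm{rot}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The colored Morton-Franks-Williams inequalities]{A direct proof of the colored Morton-Franks-Williams inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a one-page proof of Wu's Morton-Franks-Williams inequalities for the colored $\mathfrak{sl}(N)$ link homology \cite{Wu-MFW}, including his explicit bound for finite $N$. The proof estimates a single term of the MOY state sum. It needs no composition product and no induction.
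\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{The uncolored inequality}

Let $\mathsf{P}$ be the HOMFLY-PT polynomial, with the conventions $x\mathsf{P}(L_-)-x^{-1}\mathsf{P}(L_+)=y\mathsf{P}(L_0)$ and $\mathsf{P}(\text{unknot})=(x-x^{-1})/y$. If a closed braid $B$ has $b$ strands and writhe $w$, then every power of $x$ in $\mathsf{P}(B)$ has its exponent in the interval $[w-b,w+b]$. This is the inequality of Morton \cite{Mo} and of Franks and Williams \cite{FW}. It bounds the braid index of a link from below and the self linking number $w-b$ from above.

The specialization of $\mathsf{P}$ at $x=q^N$, $y=q-q^{-1}$ is the graded Euler characteristic of the Khovanov-Rozansky homology $H_N$ \cite{KR}. By the work of Dunfield, Gukov and Rasmussen \cite{DGR} and of Wu \cite{Wu-braids}, the quantum degrees of $H_N(B)$, divided by $N-1$, can accumulate only in the same interval as $N\rightarrow\infty$.

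\subsection{The colored inequalities}

In \cite{Wu-color}, Wu extended $H_N$ to links whose components carry exterior powers of the defining representation of $\mathfrak{sl}(N;\C)$. Write $B^{(m)}$ for $B$ with the $m$-th exterior power on every component, and write $\min\deg_q$ and $\max\deg_q$ for the lowest and highest quantum degrees in which a graded space or a Laurent polynomial is non-zero. The purpose of this note is to give a simpler proof of the following three results of \cite{Wu-MFW}.

\begin{proposition}[Wu]\label{prop-finite}
Suppose that the closed braid $B$ has $b$ strands, $l$ crossings and writhe $w$. Then, for all integers $N>m\geq 1$,
\begin{equation}\label{eq-finite}
\begin{split}
w-b+\frac{w-ml}{N-m} & \leq \frac{\min\deg_q H_N(B^{(m)})}{m(N-m)} \\
& \leq \frac{\max\deg_q H_N(B^{(m)})}{m(N-m)} \leq w+b+\frac{w+ml}{N-m}.
\end{split}
\end{equation}
\end{proposition}

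The terms involving $l$ disappear in the limit, even if the color grows with $N$.

\begin{theorem}[Wu]\label{thm-limit}
Suppose that the closed braid $B$ has $b$ strands and writhe $w$. If $\{m_k\}$ and $\{N_k\}$ are sequences of positive integers with $m_k/N_k\rightarrow 0$, then
\begin{equation}\label{eq-limit}
\begin{split}
w-b & \leq \liminf_{k\rightarrow\infty}\frac{\min\deg_q H_{N_k}(B^{(m_k)})}{m_k(N_k-m_k)} \\
& \leq \limsup_{k\rightarrow\infty}\frac{\max\deg_q H_{N_k}(B^{(m_k)})}{m_k(N_k-m_k)} \leq w+b.
\end{split}
\end{equation}
In particular, this holds when the color $m$ is fixed and $N\rightarrow\infty$.
\end{theorem}

For varying colors, the arXiv version of \cite{Wu-MFW} has $\min\deg_q$ under the $\limsup$. The form \eqref{eq-limit} implies that one.

\begin{corollary}[Wu]\label{cor-poly}
Theorem \ref{thm-limit} remains true when $H_N$ is replaced by its graded Euler characteristic, the normalized Reshetikhin-Turaev $\mathfrak{sl}(N)$ polynomial $\mathsf{P}_N$.
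\end{corollary}

\subsection{A termwise estimate of the MOY state sum}

The complex computing $H_N(B^{(m)})$ is assembled from planar graphs, and its graded dimension is given by the state sum of Murakami, Ohtsuki and Yamada \cite{MOY}. Wu's proof and ours both start from this description. Wu derives from the state sum a composition product, which expresses the $\mathfrak{sl}(M+N)$ polynomial of a graph through the $\mathfrak{sl}(M)$ and $\mathfrak{sl}(N)$ polynomials of its recolorings. He then bounds degrees by induction on $N$. As the colors change at every step, the induction hypothesis has to cover a wider class of graphs, the MOY tracks, with a bound that is quadratic in their rotation number. This method goes back to Jaeger \cite{Jaeger}. For $m=1$, Wu had carried it out in \cite{Wu-Bennequin} using Wagner's composition product \cite{Wagner}, after giving a first proof by induction on resolved braids in \cite{Wu-braids}.

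We show that these steps can all be left out. With the denominators cleared, \eqref{eq-finite} says that every quantum degree $d$ of $H_N(B^{(m)})$ satisfies
\begin{equation}\label{eq-centered}
\bigl|\,d-wm(N-m+1)\,\bigr| \leq b\cdot m(N-m)+l\cdot m^2 .
\end{equation}
In this form it is the triangle inequality for the exponent of one state: each of the $b$ arcs closing the braid contributes at most $m(N-m)$, and each of the $l$ crossings contributes at most $m^2$.

\subsection{Remarks and a question}

The idea of estimating a state sum term by term is not new. Tabachnikov \cite{Tabachnikov} obtained Bennequin type inequalities from state models of uncolored link polynomials. The closest precedent known to us is due to van der Veen \cite{vdV}, who bounded the degrees of the two-variable colored HOMFLY-PT polynomial by estimating the terms of the MOY state sum, after regrouping them into $q$-Ehrhart polynomials. The count in Lemma \ref{lemma-crossing} below occurs in \cite[Section 4.2]{vdV} and, earlier, in the last step of \cite{Wu-MFW}. Formula \eqref{eq-rot-arcs} is the state sum form of the familiar fact that closing a braid amounts to taking a quantum trace \cite{Turaev}. Our contribution is the observation that these two ingredients, applied to the state sum as it stands, already give Proposition \ref{prop-finite} with its exact constants.

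For a fixed color, one may also study large $N$ through Wedrich's spectral sequences from the colored HOMFLY-PT homology \cite{Wedrich}. They lie much deeper than anything used here.

For a positive braid, \eqref{eq-centered} gives $d\geq (w-b)m(N-m)-lm(m-1)$. Since our argument ignores the differential, it does not decide whether the last term is needed.

\begin{question}
Is $\min\deg_q H_N(B^{(m)})\geq (w-b)m(N-m)$ for every positive closed braid $B$?
\end{question}

\subsection{Organization of this note}

Section \ref{sec-review} contains the definition of the state sum and the properties of $H_N$ that we take from its construction in \cite{Wu-color}. The whole proof is in Section \ref{sec-proof}. No result of \cite{Wu-MFW} is used.

\section{The MOY State Sum and the Colored $\mathfrak{sl}(N)$ Link Homology}\label{sec-review}

Fix integers $N>m\geq 1$. All normalizations agree with those of \cite{Wu-MFW,Wu-color}.

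\subsection{The MOY state sum}

An \emph{MOY graph} $\Gamma$ is an oriented trivalent plane graph, possibly with vertex-free loops, whose edges $e$ have non-negative integer colors $\mathsf{c}(e)$. At each vertex, either an edge $e$ splits into a left edge $e_1$ and a right edge $e_2$, or a left edge $e_1$ and a right edge $e_2$ merge into an edge $e$. In both cases $\mathsf{c}(e)=\mathsf{c}(e_1)+\mathsf{c}(e_2)$.

Let $\Sigma_N=\{-N+1,-N+3,\dots,N-3,N-1\}$. A \emph{state} $\varphi$ of $\Gamma$ assigns to each edge $e$ a subset $\varphi(e)\subset\Sigma_N$ with $\mathsf{c}(e)$ elements, so that $\varphi(e)=\varphi(e_1)\sqcup\varphi(e_2)$ at each vertex. For a vertex $v$, put
\begin{equation}\label{eq-omega}
\omega(v;\varphi)=\frac{\mathsf{c}(e_1)\mathsf{c}(e_2)}{2}-\#\{(a_1,a_2)\in\varphi(e_1)\times\varphi(e_2) \mid a_1>a_2\}.
\end{equation}
For $a\in\Sigma_N$, the edges $e$ with $a\in\varphi(e)$ form a family $\mathcal{C}_a$ of disjoint oriented simple closed curves. Put
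\begin{equation}\label{eq-rot}
\rot(\varphi)=\sum_{a\in\Sigma_N} a\sum_{C\in\mathcal{C}_a}\rot(C),
\end{equation}
where $\rot(C)$ is $1$ for a counterclockwise curve and $-1$ for a clockwise one. By the theorem of turning tangents, $2\pi\,\rot(C)$ is the total angle through which the tangent of $C$ turns, once the corners of $C$ are rounded.

\begin{definition}[\cite{MOY}]
The $\mathfrak{sl}(N)$ MOY polynomial of $\Gamma$ is the sum over all states
\begin{equation}\label{eq-state-sum}
\langle\Gamma\rangle_N=\sum_{\varphi} q^{\,\rot(\varphi)+\sum_v\omega(v;\varphi)}.
\end{equation}
\end{definition}

\subsection{The chain complex of a colored link}

Let $D$ be an oriented link diagram with $l$ crossings, of signs $\ve_1,\dots,\ve_l\in\{\pm1\}$. For $\mathbf{k}=(k_1,\dots,k_l)\in\{0,\dots,m\}^l$, let $\Gamma_{\mathbf{k}}$ be the MOY graph obtained by coloring $D$ by $m$ and replacing the $i$-th crossing by the square in Figure \ref{fig-square} with $k=k_i$.

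\begin{figure}[ht]
\setlength{\unitlength}{1pt}
\begin{picture}(120,90)(-60,0)
\put(-20,0){\vector(0,1){30}}
\put(-20,30){\vector(0,1){25}}
\put(-20,55){\vector(0,1){30}}
\put(20,0){\vector(0,1){20}}
\put(20,20){\vector(0,1){45}}
\put(20,65){\vector(0,1){20}}
\put(20,20){\vector(-4,1){40}}
\put(-20,55){\vector(4,1){40}}
\put(-32,6){\small $m$}
\put(-32,73){\small $m$}
\put(24,6){\small $m$}
\put(24,73){\small $m$}
\put(-49,40){\small $m+k$}
\put(24,40){\small $m-k$}
\put(-2,14){\small $k$}
\put(-2,65){\small $k$}
\end{picture}
\caption{The square replacing a crossing}\label{fig-square}
\end{figure}

The next theorem is our only input about $H_N$. Its first part records how the invariant is defined, and its second part is \cite[Theorem 14.7]{Wu-color}. The notation $\{q^s\}$ raises quantum degrees by $s$.

\begin{theorem}[\cite{Wu-color}]\label{thm-complex}
\leavevmode
\begin{enumerate}
\item The link invariant $H_N(D^{(m)})$ is the homology of a differential, preserving the quantum grading, on the space
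\[
\bigoplus_{\mathbf{k}} H_N(\Gamma_{\mathbf{k}})\{q^{s(\mathbf{k})}\},
\qquad\text{where}\quad
s(\mathbf{k})=\sum_{i=1}^l \ve_i\bigl(m(N-m)+k_i\bigr).
\]
\item The graded vector space $H_N(\Gamma_{\mathbf{k}})$ has graded dimension $\langle\Gamma_{\mathbf{k}}\rangle_N$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk-nonzero}
The graded Euler characteristic $\mathsf{P}_N(D^{(m)})$ of $H_N(D^{(m)})$ is a normalization of the Reshetikhin-Turaev polynomial \cite{RT}; see \cite[Theorem 1.3]{Wu-color}. At $q=1$ the braiding is the flip of tensor factors, so this polynomial takes the value $\pm\binom{N}{m}^{r}$ on a link with $r$ components. Hence neither $\mathsf{P}_N(D^{(m)})$ nor $H_N(D^{(m)})$ vanishes, and all the degrees in Section \ref{sec-intro} are defined.
\end{remark}

\section{Proof of the Colored Inequalities}\label{sec-proof}

\subsection{Closing arcs and crossings}

Draw $B$ as a braid that runs upward through a box and is vertical at the top and the bottom. Close it by nested arcs $\alpha_1,\dots,\alpha_b$ passing to the left of the box, so that each $\alpha_j$ makes one full counterclockwise turn. In each $\Gamma_{\mathbf{k}}$, let the rungs of the squares slant upward as in Figure \ref{fig-square}. Then every edge rises while it is inside the box. In the two lemmas below, $\varphi$ is any state of any $\Gamma_{\mathbf{k}}$.

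\begin{lemma}\label{lemma-arcs}
$|\rot(\varphi)|\leq b\,m(N-m)$.
\end{lemma}

\begin{proof}
Let $C\in\mathcal{C}_a$. On each passage through the box, the tangent of $C$ starts vertical, ends vertical and stays in the upper half-plane, so its net turning is zero. Along each closing arc it turns by $2\pi$. Thus $\rot(C)$ is the number of closing arcs contained in $C$. The arc $\alpha_j$ lies on exactly one curve of $\mathcal{C}_a$ if $a\in\varphi(\alpha_j)$, and on none otherwise. So \eqref{eq-rot} becomes
\begin{equation}\label{eq-rot-arcs}
\rot(\varphi)=\sum_{j=1}^b\ \sum_{a\in\varphi(\alpha_j)} a .
\end{equation}
Each inner sum consists of $m$ distinct elements of $\Sigma_N$, so its absolute value is at most $(N-1)+(N-3)+\cdots+(N-2m+1)=m(N-m)$.
\end{proof}

Let $\omega_i$ be the sum of $\omega(v;\varphi)$ over the four vertices $v$ of the $i$-th square.

\begin{lemma}\label{lemma-crossing}
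$|\omega_i-\ve_i(m-k_i)|\leq m^2$ for $i=1,\dots,l$.
\end{lemma}

\begin{proof}
The number of pairs counted in \eqref{eq-omega} lies between $0$ and $\mathsf{c}(e_1)\mathsf{c}(e_2)$, so $|\omega(v;\varphi)|\leq\frac12\mathsf{c}(e_1)\mathsf{c}(e_2)$. The product $\mathsf{c}(e_1)\mathsf{c}(e_2)$ equals $mk_i$ at the two left vertices of the square and $k_i(m-k_i)$ at the two right ones. Therefore
\[
|\omega_i|\leq mk_i+k_i(m-k_i)=m^2-(m-k_i)^2 .
\]
Finally, $|\ve_i(m-k_i)|\leq(m-k_i)^2$ because $m-k_i$ is an integer.
\end{proof}

\subsection{Proof of Proposition \ref{prop-finite} and its consequences}

\begin{proof}[Proof of Proposition \ref{prop-finite}]
Suppose that $H_N(B^{(m)})$ is non-zero in quantum degree $d$. Then so is the complex in Theorem \ref{thm-complex}. By \eqref{eq-state-sum}, some $\Gamma_{\mathbf{k}}$ has a state $\varphi$ with
\[
d = s(\mathbf{k})+\rot(\varphi)+\sum_{i=1}^l\omega_i
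  = wm(N-m+1)+\rot(\varphi)+\sum_{i=1}^l\bigl(\omega_i-\ve_i(m-k_i)\bigr),
\]
where we used $w=\sum_i\ve_i$. Lemmas \ref{lemma-arcs} and \ref{lemma-crossing} now give \eqref{eq-centered}, and division by $m(N-m)$ gives \eqref{eq-finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-limit} and Corollary \ref{cor-poly}]
Since $m_k/N_k\rightarrow0$, we have $N_k>m_k$ for large $k$. Since $|w|\leq l$,
\[
\left|\frac{w\pm m_kl}{N_k-m_k}\right|\leq 2l\,\frac{m_k/N_k}{1-m_k/N_k}\longrightarrow 0 .
\]
So \eqref{eq-finite} implies \eqref{eq-limit}. The corollary follows because each exponent occurring in $\mathsf{P}_N(B^{(m)})$ is a quantum degree in which $H_N(B^{(m)})$ is non-zero.
\end{proof}

\begin{remark}
The same argument recovers the bound that is proved by induction in \cite[Proposition 4.3]{Wu-MFW}. Let $\Gamma$ be any MOY graph whose edges rise inside the box and whose closing arcs have colors $c_1,\dots,c_b\leq N$. Formula \eqref{eq-rot-arcs} still holds, so every exponent of $\langle\Gamma\rangle_N$ has absolute value at most
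\[
\sum_{j=1}^b c_j(N-c_j)+\frac12\sum_v \mathsf{c}(e_1)\mathsf{c}(e_2).
\]
By the Cauchy-Schwarz inequality, the first sum is at most $c(N-c/b)$, where $c=c_1+\cdots+c_b$. This is Wu's bound for MOY tracks.
\end{remark}

\end{document}
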